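\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}^0}}
\newcommand{\ACp}{\ensuremath{\mathsf{AC}^0[p]}}
\newcommand{\MOD}{\ensuremath{\mathsf{MOD}}}
\newcommand{\AND}{\ensuremath{\mathsf{AND}}}
\newcommand{\OR}{\ensuremath{\mathsf{OR}}}
\newcommand{\RM}{\mathrm{RM}}
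\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Unconditional Barriers for Natural Proofs\\ with Modular Counting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditional barriers for natural proofs whose distinguisher is a constant-depth circuit with counting gates modulo a prime $p$. The unconditional barriers of Razborov and Rudich~\cite{RR97} and of Loff, Sherif, Talebanfard and Ugazio~\cite{LSTU26} concern distinguishers in \AC. We obtain two results for distinguishers in \ACp.

\begin{description}[leftmargin=10pt]
\item[Counting modulo the same prime]
No \ACp-natural proof gives a lower bound beyond $2^{n^{O(1/\Delta)}}$ for \ACp\ circuits of depth $\Delta$. The constant in the exponent does not depend on the depth of the distinguisher, and the Razborov--Smolensky lower bound has the same form. For $p=2$ and odd $\Delta\geq3$ the barrier is at size $2^{O(n^{2/(\Delta+1)}\log n)}$. Distinguishers of any depth $o(n/\log n)$ still fail to prove a $2^{\Omega(n)}$ lower bound for depth-three circuits with parity gates.

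\item[Counting modulo a coprime integer]
Against depth-two $\MOD_q\circ\AND$ circuits, with $q$ coprime to $p$, the best lower bound obtainable from an \ACp-natural property of depth $d$ is $n^{\Theta(d\log n)}$. This follows from a sharp estimate. Once $2^r$ is somewhat larger than $D^2$, the best advantage of a degree-$D$ polynomial over $\F_p$ in telling a random degree-$r$ polynomial modulo $q$ from a random function is $\exp(-\Theta(2^r/D^2))$.
\end{description}

Both proofs are hybrid arguments built on the recent exponential correlation bounds for polynomials~\cite{CHLLTV26,Li26}.
\end{abstract}

\section{Introduction}

A lower bound proof is \emph{natural}, in the sense of Razborov and Rudich~\cite{RR97}, if it isolates a property of truth tables that many functions have, that no easy function has, and that can be decided efficiently from the table. A circuit class containing pseudorandom functions admits no such proof. When ``efficiently'' means polynomial time, the existence of these functions is a cryptographic assumption. When the distinguisher comes from a class for which strong lower bounds are known, one may hope for a barrier that needs no assumption.

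This hope has been realised for distinguishers in \AC. Razborov and Rudich showed that \AC-natural proofs cannot give superpolynomial lower bounds against $\AC[2]$. Loff, Sherif, Talebanfard and Ugazio~\cite{LSTU26} recently showed that they cannot go much beyond the switching lemma against \AC\ itself: for circuits of depth $\Delta$ they stop at size $2^{n^{O(1/\Delta)}}$. The main point of that theorem is that the constant in the exponent is absolute. A barrier whose exponent grows with the depth of the distinguisher is called \emph{weak} in~\cite{LSTU26}, since it says nothing about a distinguisher that is somewhat deeper than the circuits under attack.

The next class of distinguishers is \ACp, in which counting modulo a prime $p$ is allowed. Worst-case lower bounds for this class go back to Razborov and Smolensky~\cite{Raz87,Smo87}. The average-case bounds needed for pseudorandomness became available only with the work of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola~\cite{CHLLTV26}, followed by that of Li~\cite{Li26}.

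Inserting these bounds into the Nisan--Wigderson generator~\cite{NW94} yields a weak barrier. A distinguisher of depth $d$ that reads a table of length $2^n$ is approximated by a polynomial of degree $n^{O(d)}$. The generator must evaluate a function that is hard for this degree, and doing so in depth $\Delta$ takes size $2^{n^{O(d/\Delta)}}$. This leads to our question.

\begin{tcolorbox}[colback=white,boxrule=0.6pt,arc=2pt]
\itshape
Is there an unconditional barrier for \ACp-natural proofs whose exponent is independent of the depth of the distinguisher? More generally, how large a lower bound can such a proof give against circuits with modular counting gates?
\end{tcolorbox}

\subsection{Correlation bounds and the hybrid argument}

By the Razborov--Smolensky approximation it suffices to fool Boolean-valued polynomials over $\F_p$. We pass from a pseudorandom table to a uniform one through a sequence of distributions, and compare two consecutive distributions $\mu_0,\mu_1$ as follows. We find a hard function $h$ and a randomised map $y\mapsto w(y)$ such that
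\begin{enumerate}[label=(\roman*)]
\item $w(y)$ has distribution $\mu_{h(y)}$ for every fixed $y$; and
\item once the randomness is fixed, substituting $w(y)$ into a low-degree test gives a low-degree polynomial in $y$.
\end{enumerate}
A test that separates $\mu_0$ from $\mu_1$ then correlates with $h$. The hard function appears only in the analysis, and the generator never evaluates it. This is what allows the generator to be much shallower than the circuits it fools.

\subsection{Our results}

A property of $n$-variable functions is \emph{$(d,c)$-natural} if it is decided from the table by an \ACp\ circuit of depth $d$ and size $2^{n^c}$, and holds for at least a $2^{-n^c}$ fraction of all functions. Any $c>1$ covers the usual requirements of size $2^{O(n)}$ and density $2^{-O(n)}$.

\paragraph*{Summary of results}
We answer the first question affirmatively. For depth-two circuits with a coprime modulus we answer the second up to a constant factor in the exponent. Table~\ref{tab:summary} collects the bounds. We do not determine the exact reach of \ACp-natural proofs against \ACp: our barrier leaves open whether they can give superpolynomial lower bounds (see Section~\ref{sec:discussion}).

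\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{0.36\linewidth}X@{}}
\hline
\textbf{Target class} & \textbf{Lower bounds from \ACp-natural properties}\\
\hline
\ACp\ circuits of depth $\Delta$ & At most $2^{n^{O(1/\Delta)}}$, for distinguishers of every constant depth.\\
Read-once oblivious algebraic branching programs over $\F_p$ & No superpolynomial lower bound.\\
$\MOD_q\circ\AND$, with $\gcd(p,q)=1$ & Exactly $n^{\Theta(d\log n)}$, for distinguishers of depth $d\geq6$.\\
\hline
\end{tabularx}
\caption{The reach of natural proofs with counting modulo $p$.}\label{tab:summary}
\end{table}

\subsubsection{Counting modulo the same prime}

\begin{theorem}[Informal; Theorem~\ref{thm:same}]\label{thm:intro-same}
Fix a prime $p$ and constants $c\geq1$ and $k\geq2$. For $d\leq n/\log n$, every $(d,c)$-natural property of Boolean functions contains a function with an \ACp\ circuit of depth $2k+1$ and size
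\[
2^{O\left(n^{1/k}(d\log n)^{1-1/k}\right)}.
\]
For $p=2$, depth $2k-1$ suffices.
\end{theorem}

For constant $d$ the size is $2^{O(n^{1/k}\log n)}$. In particular, no $\AC[2]$-natural proof gives a lower bound of $2^{n^{1/2+\eps}}$ for depth-three circuits with parity gates.

\paragraph*{Proof overview for Theorem~\ref{thm:intro-same}}
The pseudorandom function is
\[
F(x)=\bigl(A_1^{x_1}A_2^{x_2}\cdots A_n^{x_n}\bigr)_{1,1},
\]
where the $2n$ matrices $A_i^0,A_i^1$ are uniformly random $r\times r$ matrices over $\F_p$ and $r=n^{O(d)}$. Suppose that the row vectors reached after $i$ steps, one for each prefix of $x$, are independent and uniform. The vectors reached after the next step then form a random $2^i\times 2r$ matrix of rank at most $r$. A low-degree polynomial cannot tell this matrix from a uniform one, because rank can be made to encode a hard function. The remaining steps are linear, so they do not raise the degree of the test, and the argument can be repeated $n$ times.

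The distinguisher influences $F$ only through the width $r$. Sums over $\F_p$ are single gates, so the width enters the exponent of the circuit size only through $\log r$.

\subsubsection{Counting modulo a coprime integer}

Let $q\geq2$ be coprime to $p$. The \emph{sparsity} of $f\colon\bits^n\to\Z_q$ is the least $s$ such that $f$ is a $\Z_q$-linear combination of $s$ conjunctions of literals. For $q=2$ this is the number of \AND\ gates in a smallest $\mathsf{XOR}\circ\AND$ circuit. For larger $q$ we take the output of the top gate to be the residue itself.

\begin{theorem}[Informal; Theorem~\ref{thm:sparse}]
Fix $c\geq2$ and $d\geq6$. The largest sparsity lower bound given by a $(d,c)$-natural property is $n^{\Theta(d\log n)}$. It is attained by a property in \AC.
\end{theorem}

Thus counting modulo $p$ improves only the constant in the exponent, if it helps at all. The barrier comes from the following estimate for Reed--Muller codes.

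\begin{theorem}[Informal; Theorems~\ref{thm:rm-upper} and~\ref{thm:rm-lower}]\label{thm:intro-rm}
Let $r<n$, let $D$ be at least a suitable constant, and suppose $2^r\geq CD^2r\log n$, where $C=C(q)$. The best advantage of a degree-$D$ test over $\F_p$ in distinguishing the table of a random degree-$r$ polynomial modulo $q$ from a uniform table is $\exp(-\Theta(2^r/D^2))$.
\end{theorem}

\paragraph*{Proof overview for Theorem~\ref{thm:intro-rm}}
We add the missing monomials to the code one at a time, in order of degree. Modulo polynomials of lower degree, a monomial of degree $j$ equals, up to sign, the indicator of any one of $2^j$ disjoint subcubes. Let one hidden bit decide whether each subcube is added. Every table entry then depends on a single hidden bit, while the coefficient of the monomial is the sum of all $2^j$ bits modulo $q$. The matching test reads one subcube of dimension $r+1$ and adds its entries, with signs, modulo a power of $p$.

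\subsection{Relation to other work}

The correlation bounds of~\cite{CHLLTV26,Li26} are the hard input to both proofs, and we use them as black boxes. Those papers also derive pseudorandom generators, and pseudorandom functions secure against oracle circuits, from the Nisan--Wigderson construction and from polarising random walks. Golovnev et al.~\cite{GIIKKT19} earlier proved that the Minimum Circuit Size Problem is not in \ACp. Theorem~\ref{thm:intro-same} is the analogue for \ACp\ of the main theorem of~\cite{LSTU26}. It does not imply that theorem, since both the distinguishers and the target circuits are stronger here.

The single step of our first hybrid argument (Lemma~\ref{lem:one-step}) combines~\cite{CHLLTV26} with known ideas. Encoding a branching program in the rank of a randomised matrix is due to Ishai and Kushilevitz~\cite{IK00}. Related encodings were used for pseudorandomness by Fefferman, Shaltiel, Umans and Viola~\cite{FSUV13}, and for fine-grained cryptography by Degwekar, Vaikuntanathan and Vasudevan~\cite{DVV16}. Andrews and Forbes~\cite{AF22} used low-rank matrices to hit constant-depth algebraic circuits. The tree of matrix products is a linear form of the construction of Goldreich, Goldwasser and Micali~\cite{GGM86}. It appears in proof complexity as the iterated rank principle of Garl\'{i}k, Gryaznov, Ren and Tzameret~\cite{GGRT26}, and Garl\'{i}k et al.~\cite{GGLST26} read it as the coefficient table of a small algebraic circuit.

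For \AC\ tests, Reed--Muller codes are pseudorandom by Braverman's theorem~\cite{Bra10}, because they have bounded independence. Bounded independence alone does not fool counting modulo an odd prime~\cite{BHLV19}. For $q=2$, a qualitative form of Theorem~\ref{thm:intro-rm}, with $r=O(\log(Dn))$, can also be obtained from the Nisan--Wigderson generator with linear designs. Our argument gives the optimal order of the exponent in the error, and the degree $r=2\log D+O(\log\log D+\log\log n)$. Partitions into subcubes are classical in this setting and underlie Reed's decoder~\cite{Ree54}. The test in Theorem~\ref{thm:rm-lower} is a standard periodic symmetric polynomial (see~\cite{Li26} and its references). The restriction argument in Theorem~\ref{thm:sparse} is in the style of Razborov and Wigderson~\cite{RW93}.

\subsection{Discussion and conclusions}\label{sec:discussion}

From the perspective of circuit complexity, Theorem~\ref{thm:intro-same} says that an asymptotic improvement of the exponent $1/\Delta$ for \ACp\ cannot come from a property that \ACp\ itself can decide. The same holds for superpolynomial lower bounds on read-once algebraic branching programs (Corollary~\ref{cor:abp}). The latter bounds are easy to prove by computing a rank, so for them the gap between linear algebra and modular counting is unconditional.

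Three questions remain open.
\begin{itemize}
\item Is there an \ACp-natural proof of \emph{any} superpolynomial lower bound against \ACp? The exponent in our barrier is a constant factor above the Razborov--Smolensky exponent, so even their bound is not excluded.
\item Does the barrier, with an exponent independent of $d$, hold for \ACp-natural proofs against plain \AC?
\item Does every linear code modulo $q$ of large dual distance fool low-degree polynomials over $\F_p$?
\end{itemize}

\section{Preliminaries}

Throughout, $p$ is a fixed prime and $\log$ is to base $2$. For a Boolean vector $y$, we write $|y|$ for its Hamming weight.

\subsection{Circuits and natural properties}

An \ACp\ circuit has unbounded fan-in \AND\ and \OR\ gates, and gates $\MOD_{p,\alpha}$ that test whether the number of true inputs is congruent to $\alpha$ modulo $p$. Wires may be repeated and negations are free. The \emph{size} is the number of gates and wires. A word $w\in\Z_q^I$ is presented to a circuit by the indicator bits $[w_i=\alpha]$, for $i\in I$ and $\alpha\in\Z_q$. We identify a function $\bits^n\to\Z_q$ with its table, so $q=2$ gives ordinary truth tables.

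\begin{definition}[Natural property]
Let $c\geq 1$. A set $\calP$ of functions $\bits^n\to\Z_q$ is \emph{$(d,c)$-natural} if it is decided by an \ACp\ circuit of depth at most $d$ and size at most $2^{n^c}$, and contains at least a $2^{-n^c}$ fraction of all such functions.
\end{definition}

A property proves a lower bound against a class only if it contains no member of that class. A barrier is therefore a statement that every natural property contains an easy function.

\subsection{Polynomial tests}

A \emph{test} is a function $T\colon\Z_q^I\to\bits$. Its \emph{advantage} on a random word $w$ is
\[
\adv(T,w)=\bigl|\Pr[T(w)=1]-\Pr[T(u)=1]\bigr|,
\]
where $u$ is uniform on $\Z_q^I$. The test has \emph{local degree} at most $D$ if, as an $\F_p$-valued function, it is a linear combination of functions that each depend on at most $D$ coordinates. When $q=p$ we also use the \emph{total degree} of $T$ as a polynomial over $\F_p$. This is at most $p-1$ times the local degree.

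\begin{lemma}[\cite{Raz87,Smo87}]\label{lem:rs}
Let $\Gamma$ be an \ACp\ circuit of size $S$ and depth $d$ on $\Z_q^I$, let $w$ be a random word, and let $t\geq1$ be an integer. There is a test $T$ of local degree at most $((p-1)t)^d$ with
\[
\adv(\Gamma,w)\leq\adv(T,w)+2S\cdot2^{-t}.
\]
\end{lemma}

\begin{proof}
Replace $\MOD_{p,\alpha}(g_1,g_2,\dots)$ by $1-(\sum_jg_j-\alpha)^{p-1}$. Replace $\OR(g_1,g_2,\dots)$ by
\[
1-\prod_{i=1}^t\Bigl(1-\bigl(\textstyle\sum_j\rho_{ij}g_j\bigr)^{p-1}\Bigr),
\]
with independent uniform $\rho_{ij}\in\F_p$, and treat \AND\ dually. The result is Boolean-valued and has degree at most $((p-1)t)^d$ in the indicator bits. On each fixed input it differs from $\Gamma$ with probability at most $Sp^{-t}$. Averaging over the $\rho_{ij}$ gives the claim.
\end{proof}

\subsection{Correlation bounds}

\begin{theorem}[{\cite[Theorem~1]{CHLLTV26}}]\label{thm:maj}
Let $\ell$ be odd, and let $h\colon\bits^{\kappa\ell}\to\bits$ be the XOR of $\kappa$ majorities on disjoint blocks of $\ell$ bits. Every polynomial $P$ of degree at most $D$ over any field that is Boolean-valued on $\bits^{\kappa\ell}$ satisfies
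\[
\Bigl|\E_y(-1)^{h(y)+P(y)}\Bigr|\leq\bigl(4D/\sqrt{\ell}\bigr)^{\kappa}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{Li26}}]\label{thm:mod}
Let $q\geq2$ be coprime to $p$, let $D\geq1$, and let $L\geq174q^2D^2$. Every polynomial $P$ of degree at most $D$ over $\F_p$ that is Boolean-valued on $\bits^L$ satisfies
\[
\Bigl|\E_{y\in\bits^L}(-1)^{P(y)}e^{2\pi \mathrm{i}k|y|/q}\Bigr|\leq\exp\Bigl(-\frac{L}{1856q^4D^2}\Bigr)\qquad(1\leq k<q).
\]
\end{theorem}

In both theorems $y$ is uniform. The letters $p$ and $q$ are interchanged in~\cite{Li26}.

\section{A Barrier for \texorpdfstring{\ACp}{AC0[p]} Lower Bounds from Iterated Matrix Products}\label{sec:same}

All matrices in this section are over $\F_p$. Fix integers $D,\kappa\geq1$ and put $\ell=64D^2+1$. Let $h$ be the function of Theorem~\ref{thm:maj}. It is balanced, and its correlation with Boolean-valued polynomials of degree $D$ is at most $2^{-\kappa}$.

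\subsection{A single matrix product}

\begin{lemma}\label{lem:encode}
For every $m\geq9000\kappa D^4$ there is an $(m+1)\times(m+1)$ matrix $M(y)$, with entries affine in $y$, such that $\rank M(y)=m+h(y)$ for all $y\in\bits^{\kappa\ell}$.
\end{lemma}

\begin{proof}
Compute $h$ by a deterministic branching program that reads $y$ in order. It remembers the number of ones seen in the current block and the XOR of the completed majorities. In the last layer keep only the accepting node. The number of nodes is $V\leq2\kappa\ell^2+1\leq9000\kappa D^4$.

Label each edge by $y_i$ or $1-y_i$, according to the value on which it is followed, and let $N(y)$ be the weighted adjacency matrix. It is nilpotent. If $s$ is the source and $t$ is the accepting node, then $e_s^{\top}(I-N(y))^{-1}e_t$ counts the paths from $s$ to $t$ that are consistent with $y$. It therefore equals $h(y)$. Taking a Schur complement shows that
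\[
\begin{pmatrix}I-N(y)&e_t\\ e_s^{\top}&0\end{pmatrix}
\]
has rank $V+h(y)$. Take its direct sum with the identity matrix of order $m-V$.
\end{proof}

\begin{lemma}\label{lem:one-step}
Let $r\geq9000\kappa D^4$, and let $X\in\F_p^{a\times r}$ and $Y\in\F_p^{r\times b}$ be independent and uniform. Every test $T$ on $\F_p^{a\times b}$ of total degree at most $D$ satisfies
\[
\adv(T,XY)\leq(b+\kappa+1)2^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\mu_m$ be the distribution of the product of independent uniform $a\times m$ and $m\times b$ matrices, and let $\alpha_m$ be the probability that $T$ accepts under $\mu_m$.

Fix $m\geq r$ and take $M(y)$ from Lemma~\ref{lem:encode}. Let $X'\in\F_p^{a\times(m+1)}$ and $Y'\in\F_p^{(m+1)\times b}$ be independent and uniform. For fixed $y$, write $M(y)=G\,J\,H$, where $G,H$ are invertible and $J$ is diagonal with $m+h(y)$ ones and otherwise zero. The matrices $X'G$ and $HY'$ are independent and uniform, so $X'M(y)Y'$ has distribution $\mu_{m+h(y)}$. Since $h$ is balanced,
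\[
\E_{X',Y'}\,\E_y(-1)^{h(y)+T(X'M(y)Y')}=\tfrac12(1-2\alpha_m)-\tfrac12(1-2\alpha_{m+1})=\alpha_{m+1}-\alpha_m.
\]
For fixed $X'$ and $Y'$, the function $y\mapsto T(X'M(y)Y')$ is a Boolean-valued polynomial of degree at most $D$. Hence $|\alpha_{m+1}-\alpha_m|\leq2^{-\kappa}$.

For $m=r+b+\kappa$, a uniform $m\times b$ matrix has rank $b$ except with probability at most $p^{b-m}\leq2^{-\kappa}$. When it has rank $b$, its product with an independent uniform $a\times m$ matrix is uniform. So $\mu_m$ is within statistical distance $2^{-\kappa}$ of uniform. Adding the $b+\kappa$ steps from $\mu_r$ to $\mu_m$ completes the proof.
\end{proof}

\subsection{Iterating the product}

\begin{definition}[Matrix product function]
A \emph{matrix product function} of width $r$ is a function $F\colon\bits^n\to\F_p$ of the form
\[
F(x)=\bigl(A_1^{x_1}A_2^{x_2}\cdots A_n^{x_n}\bigr)_{1,1},\qquad A_i^0,A_i^1\in\F_p^{r\times r}.
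\]
It is \emph{random} if the $2n$ matrices are independent and uniform.
\end{definition}

\begin{theorem}\label{thm:prf}
Let $r\geq9000\kappa D^4$, and let $F$ be a random matrix product function of width $r$ on $n$ variables. Every test $T$ of total degree at most $D$ satisfies
\[
\adv(T,F)\leq n(2r+\kappa+1)2^{-\kappa}.
\]
\end{theorem}

\begin{proof}
For $1\leq i\leq n$, let $Z_i$ be a uniform $2^i\times r$ matrix, independent of the matrices $A_j^0,A_j^1$, with rows $Z_i[\pi]$ indexed by $\pi\in\bits^i$. Define
\[
F_i(x)=Z_i[x_1\cdots x_i]\,A_{i+1}^{x_{i+1}}\cdots A_n^{x_n}\,e_1.
\]
The first rows of $A_1^0$ and $A_1^1$ are independent and uniform, so $F_1$ is distributed as $F$. The table $F_n$ is the first column of $Z_n$, so it is uniform.

Let $i<n$, and fix the matrices with index larger than $i+1$. For a $2^i\times2r$ matrix $W=[\,W^0\mid W^1\,]$, let $\Phi(W)$ be the table
\[
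x\longmapsto W^{x_{i+1}}[x_1\cdots x_i]\,A_{i+2}^{x_{i+2}}\cdots A_n^{x_n}\,e_1.
\]
The map $\Phi$ is linear, so $T\circ\Phi$ has total degree at most $D$. If $W=Z_i\,[\,A_{i+1}^0\mid A_{i+1}^1\,]$, then $\Phi(W)=F_i$. If $W$ is uniform, then $\Phi(W)$ is distributed as $F_{i+1}$. By Lemma~\ref{lem:one-step} with $b=2r$, the acceptance probabilities of $T$ on $F_i$ and $F_{i+1}$ differ by at most $(2r+\kappa+1)2^{-\kappa}$. Average over the fixed matrices and sum over $i$.
\end{proof}

\subsection{Evaluating the product in small depth}

\begin{lemma}\label{lem:depth}
Fix $k\geq2$. Let $F$ be a matrix product function of width $r$ on $n$ variables, and put $\Lambda=\lceil\log(pr)\rceil$. For each $\beta\in\F_p$, the Boolean function $[F(x)=\beta]$ has an \ACp\ circuit of depth $2k-1$ and size $2^{O(n^{1/k}\Lambda^{1-1/k}+\Lambda)}$.
\end{lemma}

\begin{proof}
Put $a=\lceil(n/\Lambda)^{1/k}\rceil$ and $b=a\Lambda$, so that $ba^{k-1}\geq n$. Pad the product with identity matrices and split it into $a^{k-1}$ consecutive blocks of $b$ factors. Multiply the blocks along a complete $a$-ary tree of height $k-1$. At every node we compute the indicator bits of all entries of the corresponding matrix.

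At a leaf, each indicator depends on at most $b$ input bits, so it has a CNF with at most $2^b$ clauses. At an inner node whose children hold $B_1,\dots,B_a$, we use
\[
(B_1\cdots B_a)_{i_0,i_a}=\sum_{i_1,\dots,i_{a-1}}\ \sum_{\alpha_1,\dots,\alpha_a\in\F_p\setminus\{0\}}\alpha_1\cdots\alpha_a\cdot\bigwedge_{j=1}^a\bigl[(B_j)_{i_{j-1},i_j}=\alpha_j\bigr].
\]
There are at most $(pr)^a\leq2^b$ conjunctions. Each indicator of the left-hand side is one $\MOD$ gate applied to them, with every conjunction repeated fewer than $p$ times.

At the parents of the leaves, the conjunctions merge with the top gates of the CNFs. These nodes are therefore computed in depth $3$. Each of the remaining $k-2$ levels adds depth $2$, giving depth $2k-1$. The tree has at most $ka^{k-1}$ nodes, with $pr^2$ indicators each, so the size is $2^{O(b)}$. Finally, $b\leq n^{1/k}\Lambda^{1-1/k}+\Lambda$.
\end{proof}

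\subsection{The barrier}

We first combine Theorem~\ref{thm:prf} with the approximation of circuits by polynomials.

\begin{proposition}\label{prop:fool}
Fix $c\geq1$, let $n$ be sufficiently large, let $d\geq1$, and put $\eps=2^{-n^c}$. There is a width $r=n^{O(d)}$ with the following property. For every $n'\leq2n$, a random matrix product function $F$ of width $r$ on $n'$ variables satisfies $\adv(\Gamma,F)\leq\eps/2$ for every \ACp\ circuit $\Gamma$ of depth at most $d+2$ and size at most $2^{2n^c}$. The implied constant depends only on $p$ and $c$.
\end{proposition}

\begin{proof}
Put
\[
t=\lceil3n^c\rceil+3,\qquad D=(p-1)\bigl((p-1)t\bigr)^{d+2},\qquad\kappa=\lceil2n^c\rceil+D,\qquad r=9000\kappa D^4.
\]
Then $r=n^{O(d)}$. By Lemma~\ref{lem:rs}, there is a test $T$ of total degree at most $D$ with $\adv(\Gamma,F)\leq\adv(T,F)+\eps/4$. Since $n'\leq\kappa$ and $D\leq\kappa$, Theorem~\ref{thm:prf} gives
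\[
\adv(T,F)\leq20000\,\kappa^6\,2^{-\kappa}\leq\tfrac14\,2^{-\kappa/2}\leq\eps/4
\]
for large $n$.
\end{proof}

\begin{theorem}\label{thm:same}
Fix a prime $p$, a real $c\geq1$ and an integer $k\geq2$. There is a constant $K$ such that the following holds for all sufficiently large $n$ and all $1\leq d\leq n/\log n$. Every $(d,c)$-natural property of Boolean functions on $n$ variables contains a function with an \ACp\ circuit of size at most
\[
2^{K\,n^{1/k}(d\log n)^{1-1/k}}
\]
and depth at most $2k+1$. If $p=2$, the depth is at most $2k-1$.
\end{theorem}

\begin{proof}
Let $\calP$ be the property, let $\eps=2^{-n^c}$, and take $r$ from Proposition~\ref{prop:fool}. Then $\Lambda=\lceil\log(pr)\rceil=O(d\log n)$. As $d\log n\leq n$, the size bound of Lemma~\ref{lem:depth} has the required form.

Suppose $p=2$. A random matrix product function of width $r$ lies in $\calP$ with probability at least $\eps-\eps/2>0$. Apply Lemma~\ref{lem:depth} to one that does.

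Suppose $p$ is odd. We must turn values in $\F_p$ into bits. Put $s=\lceil\log(n^c+n+2)\rceil$. For $F\colon\bits^{n+s}\to\F_p$, define a Boolean function $f_F$ on $\bits^n$ as follows. Given $x$, find the first $j\in\bits^s$ with $F(x,j)\neq p-1$, and output the parity of $F(x,j)\in\{0,\dots,p-2\}$. Output $0$ if there is no such $j$. The bit $f_F(x)$ is given by a DNF of size $n^{O(1)}$ in the indicator bits of the values $F(x,j)$.

If $F$ is uniform, then $f_F$ is within statistical distance $2^np^{-2^s}\leq\eps/4$ of a uniform Boolean function. So $f_F\in\calP$ with probability at least $3\eps/4$. The condition $f_F\in\calP$ is decided from the table of $F$ in depth $d+2$ and size $2^{n^c}+2^nn^{O(1)}\leq2^{2n^c}$. By Proposition~\ref{prop:fool}, it holds for some matrix product function $F$ of width $r$.

For this $F$, apply Lemma~\ref{lem:depth} on $n+s\leq2n$ variables, fix the last $s$ inputs in all possible ways, and place the DNF on top. This adds $2$ to the depth and multiplies the size by $n^{O(1)}$, which the stated bound absorbs.
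\end{proof}

The same tables can be read as coefficient vectors. For $F\colon\bits^n\to\F_p$, let $\widehat F=\sum_xF(x)z_1^{x_1}\cdots z_n^{x_n}$. A \emph{read-once oblivious algebraic branching program} of width $r$ computes an entry of a product $B_1(z_1)\cdots B_n(z_n)$ of $r\times r$ matrices of univariate polynomials.

\begin{corollary}\label{cor:abp}
Fix $c\geq 1$. For large $n$, every $(d,c)$-natural property of functions $\bits^n\to\F_p$ contains some $F$ such that $\widehat F$ has a read-once oblivious algebraic branching program of width $n^{O(d)}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:fool}, the property contains a matrix product function $F$ of width $n^{O(d)}$. For this function,
\[
\widehat F=\bigl((A_1^0+z_1A_1^1)\cdots(A_n^0+z_nA_n^1)\bigr)_{1,1}.\qedhere
\]
\end{proof}

\section{A Barrier for Depth-Two Lower Bounds from Reed--Muller Codes}\label{sec:cross}

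In this section $q\geq2$ is coprime to $p$. Every function $\bits^n\to\Z_q$ is given by a unique multilinear polynomial over $\Z_q$. Let $\RM_q(n,r)$ be the group of tables of degree at most $r$. For $D\geq1$ we write
\[
A_D=1856q^4D^2.
\]

\subsection{Adding one vector to a code}

\begin{lemma}\label{lem:disjoint}
Let $C$ be a subgroup of $\Z_q^I$ and let $v\in\Z_q^I$. Suppose that the coset $v+C$ contains vectors $u_1,\dots,u_L$ with pairwise disjoint supports, where $L\geq174q^2D^2$. For every test $T$ of local degree at most $D$, the acceptance probabilities of $T$ on uniform elements of $C$ and of $C+\Z_qv$ differ by at most $q^2e^{-L/A_D}$.
\end{lemma}

\begin{proof}
Put $\delta=e^{-L/A_D}$ and $\omega=e^{2\pi\mathrm{i}/q}$. For $j,k\in\Z_q$ define
\[
a(j)=\E_{w\in C}(-1)^{T(w+jv)},\qquad\widehat a(k)=\frac1q\sum_{j\in\Z_q}a(j)\omega^{kj}.
\]
The difference that we must bound is $\frac12|a(0)-\widehat a(0)|$.

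For $w\in C$ and $y\in\bits^L$, let $T_w(y)=T(w+\sum_ly_lu_l)$. Each coordinate of the argument depends on at most one bit of $y$. Hence $T_w$ is a Boolean-valued polynomial over $\F_p$ of degree at most $D$. For fixed $y$ and uniform $w$, the argument is uniform on $C+|y|v$, so $\E_w(-1)^{T_w(y)}=a(|y|)$.

Let $\pi(j)=\Pr_y[\,|y|\equiv j \pmod q\,]$. Applying Theorem~\ref{thm:mod} to each $T_w$ and averaging gives
\[
\Bigl|\sum_j\pi(j)a(j)\omega^{kj}\Bigr|\leq\delta\qquad(k\neq0).
\]
Applying it to the zero polynomial gives $|\sum_j\pi(j)\omega^{kj}|\leq\delta$ for $k\neq0$. By Fourier inversion, $|\pi(j)-1/q|\leq(q-1)\delta/q$ for all $j$. As $|a(j)|\leq1$, it follows that $|\widehat a(k)|\leq q\delta$ for $k\neq0$. Finally,
\[
|a(0)-\widehat a(0)|=\Bigl|\sum_{k\neq0}\widehat a(k)\Bigr|\leq q(q-1)\delta.\qedhere
\]
\end{proof}

\subsection{The advantage of polynomials on Reed--Muller codes}

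\begin{theorem}\label{thm:rm-upper}
Suppose $2^r\geq A_D(r+1)\ln(2n)$, and let $f$ be uniform on $\RM_q(n,r)$. Every test $T$ of local degree at most $D$ satisfies
\[
\adv(T,f)\leq q^2\exp(-2^r/A_D).
\]
\end{theorem}

\begin{proof}
Starting from $\RM_q(n,r)$, adjoin the monomials $x^J=\prod_{i\in J}x_i$ with $|J|>r$ one at a time, in order of increasing degree. The final group consists of all tables.

When a monomial $x^J$ of degree $j$ is adjoined, the current group $C$ contains all polynomials of degree less than $j$. For $z\in\bits^J$, let
\[
u_z=\prod_{i\in J:\,z_i=1}x_i\prod_{i\in J:\,z_i=0}(x_i-1).
\]
This function is supported on the subcube where $x$ agrees with $z$ on $J$, so the $2^j$ supports are disjoint. Moreover $u_z-x^J$ has degree less than $j$, so $u_z\in x^J+C$.

Since $2^j/j$ is nondecreasing for $j\geq1$, the hypothesis gives $2^j\geq2A_Dj\ln(2n)$ for every $j>r$. In particular $2^j\geq174q^2D^2$, and Lemma~\ref{lem:disjoint} applies with $L=2^j$. We also have $2^j\geq2\cdot 2^r$, and therefore
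\[
e^{-2^j/A_D}=e^{-2^j/(2A_D)}\cdot e^{-2^j/(2A_D)}\leq(2n)^{-j}e^{-2^r/A_D}.
\]
Summing over all the steps,
\[
\adv(T,f)\leq q^2e^{-2^r/A_D}\sum_{j>r}\binom nj(2n)^{-j}\leq q^2e^{-2^r/A_D}.\qedhere
\]
\end{proof}

The exponent is optimal up to a factor that depends only on $p$ and $q$.

\begin{theorem}\label{thm:rm-lower}
Suppose $r<n$, $2^{r+1}\geq q$ and $D\geq8pq$, and let $f$ be uniform on $\RM_q(n,r)$. There is a test $T$ of local degree at most $D$ with
\[
\adv(T,f)\geq\tfrac14\exp\bigl(-5p^2q^2\,2^r/D^2\bigr).
\]
\end{theorem}

\begin{proof}
Put $L=2^{r+1}$. For a table $w$, consider the $L$ residues $(-1)^{|x|}w(x,0,\dots,0)$, where $x\in\bits^{r+1}$. Represent them by integers $y_1,\dots,y_L\in\{0,\dots,q-1\}$, and let $\sigma=\sum_ly_l$. If $w$ is uniform, the $y_l$ are independent and uniform. Up to sign, $\sigma\bmod q$ is the coefficient of $x_1\cdots x_{r+1}$ in $w$. So if $w=f$, the $y_l$ are uniform conditioned on $\sigma\equiv0\pmod q$.

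Let $M$ be the largest power of $p$ not exceeding $D$. Then $M>D/p\geq8q$. We claim that every test depending only on $\sigma\bmod M$ has local degree less than $M$. By Lucas' theorem, the functions $\binom{\sigma}{i}\bmod p$ with $0\leq i<M$ have period $M$. They span all functions of period $M$, since their values on $0,\dots,M-1$ form a unitriangular matrix. Moreover,
\[
\binom{\sigma}{i}=\sum_{i_1+\dots+i_L=i}\ \prod_{l=1}^L\binom{y_l}{i_l},
\]
and each term depends on at most $i$ coordinates. This proves the claim. It remains to bound from below the statistical distance between the two distributions of $\sigma\bmod M$.

Choose a multiple $\theta$ of $2\pi/M$ such that $\eta=\theta-2\pi/q$ satisfies $|\eta|\leq\pi/M$. Let $\varphi(\alpha)=\frac1q\sum_{y=0}^{q-1}e^{\mathrm{i}\alpha y}$. Expanding the indicator of $\sigma\equiv0\pmod q$ in characters gives
\begin{equation}\label{eq:char}
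\E_{w=f}e^{\mathrm{i}\theta\sigma}-\E_{w\text{ uniform}}e^{\mathrm{i}\theta\sigma}=\sum_{k=1}^{q-1}\varphi(\theta-2\pi k/q)^L.
\end{equation}
For the term $k=1$, the inequality $\cos u\geq1-u^2/2$ gives
\[
|\varphi(\eta)|\geq\frac1q\sum_{y=0}^{q-1}\cos\Bigl(\eta\bigl(y-\tfrac{q-1}2\bigr)\Bigr)\geq1-\frac{\pi^2q^2}{8M^2}>\frac45.
\]
For $2\leq k<q$, the function $\varphi$ vanishes at $2\pi(1-k)/q$, and $|\varphi'|\leq q/2$. Hence $|\varphi(\theta-2\pi k/q)|\leq\pi q/(2M)<1/5$. Since $L\geq q$, these terms contribute at most $q4^{-L}|\varphi(\eta)|^L\leq\frac12|\varphi(\eta)|^L$ in total.

Using $1-u\geq e^{-2u}$ for $0\leq u\leq1/2$, we find that \eqref{eq:char} has absolute value at least
\[
\tfrac12\exp\Bigl(-\frac{\pi^2q^2L}{4M^2}\Bigr)\geq\tfrac12\exp\bigl(-5p^2q^2\,2^r/D^2\bigr).
\]
The function $e^{\mathrm{i}\theta\sigma}$ has modulus one and depends only on $\sigma\bmod M$. So the statistical distance is at least half of this quantity.
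\end{proof}

\subsection{The barrier and a matching natural proof}

\begin{theorem}\label{thm:sparse}
Fix a prime $p$ and an integer $q\geq2$ coprime to $p$.
\begin{enumerate}[label=(\alph*)]
\item For fixed $c,d\geq1$ and all sufficiently large $n$, every $(d,c)$-natural property of functions $\bits^n\to\Z_q$ contains a function of sparsity at most $n^{7cd\log n}$.
\item For every fixed integer $k\geq2$, there is a property of functions $\bits^n\to\Z_q$ that has density $1-o(1)$, is decided by \AC\ circuits of depth $2k+2$ and size $2^{O(n)}$, and for large $n$ contains no function of sparsity at most $n^{(k/3)\log n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\Gamma$ decide the property. Put $\eps=2^{-n^c}$, $t=\lceil2n^c\rceil+3$ and $D=((p-1)t)^d$, so that $D\leq n^{2cd}$ for large $n$. Let $r=\lceil6cd\log n\rceil$. Then $2^r\geq D^2n^{2c}$. For large $n$ the hypothesis of Theorem~\ref{thm:rm-upper} holds, and its bound is at most $\eps/4$.

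By Lemma~\ref{lem:rs}, the advantage of $\Gamma$ on a uniform element of $\RM_q(n,r)$ is at most $\eps/2$. Hence $\Gamma$ accepts some polynomial of degree at most $r$. This polynomial has at most $(n+1)^r\leq n^{7cd\log n}$ monomials.

(b) Put $m=2\lfloor(k/2)\log n\rfloor$, so that $n^k/4\leq2^m\leq n^k$. Let $\calP$ consist of the functions whose restriction to every subcube of dimension $m$ has degree at least $m/2$. There are at most $3^n$ subcubes.

\emph{Density.} On a fixed subcube, a uniform function has independent uniform coefficients. At least $2^{m-1}\geq n^2/8$ of them belong to monomials of degree at least $m/2$. So a uniform function lies outside $\calP$ with probability at most $3^n2^{-n^2/8}=o(1)$.

\emph{Constructivity.} By M\"obius inversion, each coefficient of a restriction is a signed sum of at most $n^k$ table entries. Add these entries along a tree of fan-in $n$ and height $k$, computing the indicator bits at each node by DNFs with $q^n$ terms in total. This takes depth $2k$ and size $2^{O(n)}$. The property is an \AND, over subcubes, of an \OR, over monomials of degree at least $m/2$, of the condition that the coefficient is nonzero.

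\emph{Usefulness.} Choose $m$ free variables uniformly at random, and give the other variables uniform values. Consider a conjunction of literals on $w$ distinct variables. At least $m/2$ of these variables are free with probability at most
\[
\binom{w}{m/2}(m/n)^{m/2}\leq2^w(m/n)^{m/2}.
\]
For every choice of the free variables, the conjunction is not set to zero with probability at most $2^{m-w}$. So its restriction has degree at least $m/2$ with probability at most $(4m/n)^{m/2}$.

By the union bound, a function of sparsity less than $(n/(4m))^{m/2}$ has degree less than $m/2$ on some subcube of dimension $m$, and so lies outside $\calP$. For large $n$ we have $(n/(4m))^{m/2}>n^{(k/3)\log n}$.
\end{proof}

\end{document}
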